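\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\FM}{\mathcal{FM}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\title{Failure of Connes embedding for channels on two qubits\\ and factorizable channels with prescribed ancilla}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every dimension $n\ge4$ some factorizable quantum channel lies at positive distance from all channels with finite dimensional ancilla. This was known for $n\ge17$ and is false for $n=2$. In fact, channels in dimension four detect whether any given separable II$_1$ factor embeds into $\cR^\omega$, and no algorithm computes the distance to the set of channels on two qubits with finite dimensional ancilla. The proof stores an arbitrary system of correlations in a periodic orbit of a quadratic polynomial. We also prove that in one fixed dimension every separable II$_1$ factor $M$ is needed: there is a channel whose ancillas are exactly the tracial von Neumann algebras containing $M\vt\cR$.
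\end{abstract}

\section{Introduction}

By a theorem of Haagerup and Musat, \cite{HM11}, a quantum channel on $M_n(\C)$ is \emph{factorizable} in the sense of Anantharaman-Delaroche, \cite{AD}, precisely when it has the form
\[
T_u(y)=(\mathrm{id}_n\otimes\tau)\big(u(y\otimes1)u^*\big),\qquad y\in M_n(\C),
\]
for a unitary $u\in M_n(N)$. Here $(N,\tau)$ is a tracial von Neumann algebra, that is, one with a faithful normal tracial state, and it is called an \emph{ancilla} of the channel. Write $\FM(n)$ for the set of factorizable channels, and $\FM_\fin(n)$ for those with a finite dimensional ancilla.

Musat and R\o rdam, \cite{MR}, discovered channels with no finite dimensional ancilla in all dimensions $n\ge11$, and Mori, \cite{Mori}, lowered the bound to $8$. These examples lie in the closure of $\FM_\fin(n)$. By Ozawa's appendix to \cite{MR}, the examples of that paper even have the hyperfinite II$_1$ factor $\cR$ as an ancilla, except possibly at extreme values of a parameter. Two questions remain. In which dimensions do finite dimensional ancillas suffice up to arbitrarily small error? And which von Neumann algebras can a channel of bounded dimension force into its ancilla?

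The first question is a form of the Connes Embedding Problem. A channel lies in the closure of $\FM_\fin(n)$ if and only if it has an ancilla that embeds into $\cR^\omega$, and density of $\FM_\fin(n)$ in $\FM(n)$ for all $n$ is equivalent to a positive answer, \cite[Theorems 3.6 and 3.7]{HM15}. The answer is negative, by Ji, Natarajan, Vidick, Wright and Yuen, \cite{MIP}; see \cite{ALT} for a different proof. So density fails for large $n$. Gao, Yu and Zhi, \cite{GYZ}, recently found eight projections whose second-order moments cannot be approximated in matrix algebras. Together with \cite[Proposition 3.2 and Section 4]{MR}, this shows that density fails for $n\ge17$, which is the best bound we know from the literature. On the other hand, $\FM_\fin(2)=\FM(2)$, by a theorem of K\"ummerer, \cite{Kum}.

We prove that \emph{density fails for every $n\ge4$}, see Theorem~\ref{thm:four}. Thus the failure of Connes embedding is visible in the dynamics of two qubits. More precisely, a separable II$_1$ factor $M$ embeds into $\cR^\omega$ if and only if all channels on $M_4(\C)$ with an ancilla of the form $M_k(M)$ lie in the closure of $\FM_\fin(4)$. It follows that the distance to $\FM_\fin(4)$ is not computable (Corollary~\ref{cor:comp}). This may be compared with the undecidability of exact membership in correlation sets of a fixed large size, due to Fu, Miller and Slofstra, \cite{FMS}. The only dimension left is $n=3$, which we have not been able to decide.

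The answer to the second question is that every separable II$_1$ factor can be forced. In Theorem~\ref{thm:universal} we find an absolute constant $n_0$ such that \emph{for every separable II$_1$ factor $M$, some channel in dimension $n_0$ has as its ancillas exactly the tracial von Neumann algebras containing $M\vt\cR$}. Hence no separable algebra is an ancilla for all channels in that dimension. The constant $n_0$ is large, and we do not try to optimize it.

The proof in dimension four has three steps. In Section~\ref{sec:circ} we encode the second-order moments of any finite family of projections in a circulant matrix. In Section~\ref{sec:dyn} we show that a channel on $M_4(\C)$ can impose, in a limit, the relation $v^*xv=x^2-\mu$, and can confine the spectrum of $x$ to the critical orbit of the polynomial $t^2-\mu$. The single parameter $\mu$ can be chosen so that the local averages of this orbit follow any prescribed function with values in $[-1,1]$. In Section~\ref{sec:four} a second-order expansion turns the Fourier coefficients of that function into an arbitrary linear functional on circulant matrices. Section~\ref{sec:universal}, on prescribed ancillas, does not depend on these results.

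Several ideas have precedents. Boundedly many moments are used to fix matrices of unbounded size in \cite{MPS} and \cite{GYZ}. The latter paper also recovers a separating functional from a second-order term, and it is the work closest to ours. Operator relations governed by maps of an interval are treated in \cite{OS}. Section~\ref{sec:universal} is in the spirit of Higman's embedding theorem, \cite{Hig}, with a real number in place of a recursive enumeration. The existence of a non-embeddable factor is an input to our argument, and we do not reprove it.

\section{Circulant matrices of correlations of projections}\label{sec:circ}

The channels constructed below give access only to moments that are invariant under a cyclic group. In this section we show that no information is lost by this restriction. All traces are denoted by $\tau$.

Let $P_1,\dots,P_m$ be projections in a tracial von Neumann algebra $M$. Choose cyclic groups $H_1,\dots,H_m$ of distinct odd prime orders. Choose a cyclic group $G_0$ of larger prime order, with elements $n_1,\dots,n_m,d_1,\dots,d_m$ that satisfy no non-trivial linear relation with integer coefficients in $[-10,10]$. Put $H=H_1\oplus\dots\oplus H_m$. The group $G=G_0\oplus H$ is cyclic. Set $K_\alpha=\{0,d_\alpha\}+H_\alpha$, and define, for $i,d\in G$,
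\begin{equation}\label{eq:Phi}
\pi_i=\begin{cases}P_\alpha,& i\in n_\alpha+K_\alpha,\\ 0,&\text{if $i$ lies in none of these sets,}\end{cases}
\qquad\quad \Phi(d)=\sum_{i\in G}\tau(\pi_i\pi_{i+d}).
\end{equation}

\begin{proposition}\label{prop:circ}
Let $(p_i)_{i\in G}$ be projections in a tracial von Neumann algebra $N$ such that $\sum_i\tau(p_ip_{i+d})=\Phi(d)$ for all $d\in G$. Then $N$ contains projections $Q_1,\dots,Q_m$ with $\tau(Q_\alpha Q_\beta)=\tau(P_\alpha P_\beta)$ for all $\alpha,\beta$.
\end{proposition}

\begin{proof}
Put $\Omega_{\alpha\beta}=n_\alpha-n_\beta+K_\alpha-K_\beta$ and $\Omega=\bigcup_{\alpha,\beta}\Omega_{\alpha\beta}$. Since $\Phi$ vanishes off $\Omega$,
\begin{equation}\label{eq:orth}
p_ip_j=0\quad\text{whenever } i-j\notin\Omega.
\end{equation}
Note that $\Omega\cap H=\bigcup_\alpha H_\alpha$ and $\Omega\cap(d_\alpha+H)=d_\alpha+H_\alpha$.

Take non-zero elements $h_\alpha\in H_\alpha$, and put $h_S=\sum_{\alpha\in S}h_\alpha$. Then
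\begin{equation}\label{eq:diff}
\sum_{S\subseteq\{1,\dots,m\}}(-1)^{|S|}p_{i+h_S}=0,\qquad i\in G.
\end{equation}
Indeed, the sum over $i$ of the squared $2$-norms of the left-hand sides depends only on $\Phi$. It vanishes for $\pi$, which is a sum of functions each invariant under some $H_\alpha$.

Multiply \eqref{eq:diff} on the right by $p_{i+h'}$, where $h'\in H_\alpha\setminus\{0,h_\alpha\}$. By \eqref{eq:orth}, only $S=\emptyset$ and $S=\{\alpha\}$ contribute. Hence $p_ip_l=p_jp_l$, and so also $p_lp_i=p_lp_j$, for any three distinct elements $i,j,l$ of a coset of $H_\alpha$. As $|H_\alpha|\ge3$, all products $p_ip_j$ with $i\ne j$ in this coset coincide. Their common value is therefore a projection $r_\alpha(i)$. It depends only on the coset, and it lies below $p_j$ for each $j\in i+H_\alpha$. Multiplying \eqref{eq:diff} by $p_i$ instead gives
\begin{equation}\label{eq:species}
p_i=\sum_\alpha r_\alpha(i).
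\end{equation}

By \eqref{eq:orth}, $r_\beta(i)r_\gamma(j)=0$ unless $i-j+H_\beta+H_\gamma\subseteq\Omega$. When $i-j=\pm d_\alpha$, this forces $\beta=\gamma=\alpha$. Thus
\begin{equation}\label{eq:count}
\sum_i\tau\big(r_\alpha(i)r_\alpha(i\pm d_\alpha)\big)=\Phi(d_\alpha)=|H_\alpha|\tau(P_\alpha),\qquad
\sum_i\tau(r_\alpha(i))=\Phi(h_\alpha)=2|H_\alpha|\tau(P_\alpha).
\end{equation}
Write $R_j=r_\alpha(i+jd_\alpha)$. Since $2d_\alpha,3d_\alpha\notin\Omega$, the projection $R_j$ is orthogonal to $R_{j+2}$ and $R_{j+3}$. So $R_{-1}+R_1$ is a projection, and \eqref{eq:count} shows that $R_0\le R_{-1}+R_1$ for every $i$. It follows that
\[
R_2R_1R_0=R_2(R_{-1}+R_1)R_0=R_2R_0=0,\qquad R_1R_0=(R_0+R_2)R_1R_0=R_0R_1R_0.
\]
Hence $R_0$ and $R_1$ commute. To the translate $C=i+K_\alpha$ attach the projection $s(C)=R_0R_1$. Since $R_0=R_{-1}R_0+R_0R_1$, equation \eqref{eq:species} becomes
\begin{equation}\label{eq:tiles}
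p_i=\sum_{C\ni i}s(C),
\end{equation}
where $C$ runs over the translates of $K_1,\dots,K_m$. By \eqref{eq:orth}, $s(C)s(C')=0$ unless $C-C'\subseteq\Omega$.

Let $C$ and $C'$ be translates of $K_\alpha$ and $K_\beta$ with $C-C'\subseteq\Omega$, and consider the image of $C-C'$ in $G_0$. If $\alpha=\beta$, it is a three-term progression with step $d_\alpha$. The only such progression in the image of $\Omega$ is $\{-d_\alpha,0,d_\alpha\}$, and since $\Omega\cap(d_\alpha+H)=d_\alpha+H_\alpha$ we get $C=C'$. So the sum $Q_\alpha$ of the $s(C)$ over all translates of $K_\alpha$ is a projection. Its trace is $\tau(P_\alpha)$, by \eqref{eq:count}.

If $\alpha\ne\beta$, the image is a parallelogram with sides $d_\alpha$ and $d_\beta$, which forces $C-C'\subseteq\Omega_{\alpha\beta}\cup\Omega_{\beta\alpha}$. This union is disjoint from all the other sets $\Omega_{\gamma\delta}$. Therefore \eqref{eq:tiles} gives
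\[
\sum_{d\in\Omega_{\alpha\beta}\cup\Omega_{\beta\alpha}}\Phi(d)=2|K_\alpha||K_\beta|\,\tau(Q_\alpha Q_\beta).
\]
By \eqref{eq:Phi}, the left-hand side equals $2|K_\alpha||K_\beta|\,\tau(P_\alpha P_\beta)$.
\end{proof}

\section{Unitary matrices of size four and the quadratic family}\label{sec:dyn}

We begin with some conventions. The matrix coefficients of $T_u$ are the numbers $\tau(u_{ij}u_{kl}^*)$. So $T_u=T_{\tilde u}$ if and only if the entries of $u$ and $\tilde u$ have the same Gram matrix. In that case they satisfy the same linear relations. Multiplying all entries on the left by one unitary does not change the channel.

A tracial von Neumann algebra is \emph{embeddable} if each of its separable von Neumann subalgebras has a trace preserving embedding into $\cR^\omega$. This class is closed under ultraproducts, matrix amplifications and weighted direct sums. We study algebras $M$ with the following property, which passes from $M$ to each $M_k(M)$:
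\begin{itemize}
\item[(E)] For all $k\ge1$, every channel on $M_4(\C)$ with ancilla $M_k(M)$ also has an embeddable ancilla.
\end{itemize}
Our first lemma describes what can be read off from unitaries that are nearly block diagonal.

\begin{lemma}\label{lem:border}
Suppose that $M$ has property {\rm(E)}. Let $w\in M_3(M)$ and $g\in M$ be unitaries, let $\xi\in M^3$ be a column, and let $\zeta$ be the row $g\xi^*w$. Then there are an embeddable algebra $N$, unitaries $\tilde w\in M_3(N)$ and $\tilde g\in N$, and a column $\tilde\xi\in L^2(N)^3$ such that, with $\tilde\zeta=\tilde g\tilde\xi^*\tilde w$, the assignment
\[
w_{ij}\mapsto\tilde w_{ij},\qquad g\mapsto\tilde g,\qquad \xi_i\mapsto\tilde\xi_i,\qquad\zeta_j\mapsto\tilde\zeta_j
\]
extends to a linear $\|\cdot\|_2$-contraction on the span of these elements. It is isometric on the span of $g$ and the $w_{ij}$.
\end{lemma}

\begin{proof}
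For $\ep>0$ consider the unitary
\[
\exp\begin{pmatrix}0&\ep\xi g^*\\-\ep g\xi^*&0\end{pmatrix}\cdot\begin{pmatrix}w&0\\0&g\end{pmatrix}
=\begin{pmatrix}w&\ep\xi\\-\ep\zeta&g\end{pmatrix}+O(\ep^2).
\]
By (E), its channel is also given by a unitary $\left(\begin{smallmatrix}w_\ep&\ep\xi_\ep\\-\ep\zeta_\ep&g_\ep\end{smallmatrix}\right)$ over an embeddable algebra $N_\ep$. As $\ep\to0$, the Gram matrix of the entries of $w_\ep,g_\ep,\xi_\ep,\zeta_\ep$ converges to that of $w,g,\xi,\zeta$. Unitarity gives
\begin{equation}\label{eq:unit}
w_\ep^*w_\ep+\ep^2\zeta_\ep^*\zeta_\ep=1,\qquad g_\ep^*g_\ep+\ep^2\xi_\ep^*\xi_\ep=1,\qquad \xi_\ep^*w_\ep=g_\ep^*\zeta_\ep.
\end{equation}

Let $N$ be an ultraproduct of the $N_\ep$ along a sequence $\ep\to0$. A $\|\cdot\|_2$-bounded sequence $(y_\ep)$ determines a vector $\tilde y\in L^2(N)$ by $\tau(\tilde yz)=\lim_\omega\tau(y_\ep z_\ep)$, for $z=(z_\ep)\in N$, and $\|\tilde y\|_2\le\lim_\omega\|y_\ep\|_2$. This operation is linear and extends the quotient map on norm-bounded sequences. It respects adjoints and multiplication by norm-bounded sequences. Apply it to all the entries. By \eqref{eq:unit}, $\tilde w$ and $\tilde g$ are isometries, hence unitaries, and $\tilde\xi^*\tilde w=\tilde g^*\tilde\zeta$. The claims about norms follow from the convergence of the Gram matrices.
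\end{proof}

Next we store a function in the critical orbit of $f_\mu(t)=t^2-\mu$. The parameter is found by an intermediate value argument familiar from kneading theory, cf.\ \cite{MT}. Whenever an integer $k$ is given, we write $\rho=\exp(2\pi i/k)$.

\begin{lemma}\label{lem:orbit}
Let $X\colon\T\to[-1,1]$ be a function, let $r\ge1$ be an integer, and let $\delta>0$. There is $\mu\in(1,2)$ such that $0$ is periodic under $f_\mu$, its least period $k$ is a multiple of $r$ larger than $1/\delta$, and the points $t_j=f_\mu^j(0)$ satisfy
\begin{equation}\label{eq:sums}
\Big|\sum_{j=0}^{l-1}\big(t_j-X(\rho^j)\big)\Big|\le\delta k,\qquad 1\le l\le k.
\end{equation}
\end{lemma}

\begin{proof}
We build the orbit backwards, using the inverse branches $\varphi_\pm(t)=\pm\sqrt{t+\mu}$. Let $J=[-\frac32,0]$. For $L\ge3$, a \emph{low block} consists of $L$ applications of $\varphi_-$. A \emph{high block} consists of $L-2$ applications of $\varphi_+$, followed by two of $\varphi_-$.

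Let first $\mu=2$. Both blocks map $J$ into its interior, and all radicands that occur are positive. Moreover, $\varphi_-^j\to-1$ and $\varphi_+^j\to2$ uniformly on $J$. Fix a multiple $L$ of $r$ so large that, from any starting point in $J$, the mean of the $L$ values produced differs by less than $\delta/4$ from $-1$ for a low block, and from $2$ for a high block. By compactness, these properties of the two blocks persist for $\mu$ in an interval $[\mu_0,2]$ with $\frac32<\mu_0<2$.

For $\mu=\mu_0$, the iterates of $\varphi_+$ converge uniformly on $J$ to the positive fixed point $\beta$ of $f_{\mu_0}$. We have $\varphi_-(\beta)=-\beta$, and $\beta>\mu_0$ because $\mu_0<2$. Fix $n\geq1$, with $n+2$ divisible by $L$, such that $\varphi_-\varphi_+^n<-\mu_0$ on $J$ for this parameter.

Let $k=BL+n+2$ with $B$ large. Starting from $t_k=0$, produce $t_{k-1},\dots,t_1$ by applying $B$ blocks, then $\varphi_+^n$, and then $\varphi_-$. Choose the blocks as follows. Put $c_j=-1$ if $t_j$ is produced in a low block and $c_j=2$ if it is produced in a high block. Use a low block next if the sum of the numbers $c_j-X(\rho^j)$ obtained so far is non-negative, and a high block otherwise. This sum stays in $[-3L,3L]$, and the choices do not depend on $\mu$.

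The number $t_1+\mu$ depends continuously on $\mu\in[\mu_0,2]$. It is negative at $\mu_0$ and positive at $2$, so it vanishes for some $\mu$. Then $t_1=f_\mu(0)$, and $0$ has least period $k$, since $t_1,\dots,t_{k-1}$ are non-zero. As $|t_j-X(\rho^j)|\le3$, each tail sum $\sum_{j=l}^{k-1}(t_j-X(\rho^j))$ has modulus at most $\delta k/4+6L+3(n+2)$. This gives \eqref{eq:sums} when $B$ is large.
\end{proof}

A \emph{Weyl pair of order $k$} is a pair of unitaries $(W,v)$ with $W^k=1$ and $v^*Wv=\rho W$. Equivalently, $W=\sum_{j\in\Z/k}\rho^je_j$ for projections $e_j$ with sum $1$ and $v^*e_{j+1}v=e_j$. If $0$ has least period $k$ under $f_\mu$, with orbit $(t_j)$, put
\[
x_\mu(W)=\sum_jt_je_j,\qquad\text{so that}\qquad v^*x_\mu(W)v=f_\mu(x_\mu(W)).
\]
In the situation of Lemma~\ref{lem:orbit}, every unitary $g$ satisfies
\begin{equation}\label{eq:weak}
\big|\tau(x_\mu(W)g)-\tau(X(W)g)\big|\le\delta\big(1+k\|v^*gv-g\|_2\big).
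\end{equation}
This follows from \eqref{eq:sums} by summation by parts, because $|\tau(e_jg)|\le1/k$ and
\[
\sum_j|\tau(e_{j+1}g)-\tau(e_jg)|=\sum_j|\tau(e_j(v^*gv-g))|\le\|v^*gv-g\|_2.
\]

\begin{proposition}\label{prop:weyl}
Suppose that $M$ has property {\rm(E)}, that $1<\mu<2$, and that $0$ has least period $k$ under $f_\mu$. Let $(W,v)$ be a Weyl pair of order $k$ in $M$, and let $g\in M$ be unitary. Then some embeddable algebra contains a Weyl pair $(\tilde W,\tilde v)$ of order $k$ and a unitary $\tilde g$ such that $\tau(x_\mu(\tilde W)\tilde g)=\tau(x_\mu(W)g)$ and
\begin{equation}\label{eq:comm}
\|\tilde v^*\tilde g\tilde v-\lambda\tilde g\|_2\le\|v^*gv-\lambda g\|_2,\qquad\lambda\in\T.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Six linear relations.} Let $0<\eta<1/9$ and $F_\eta(t)=(t^2-\mu)/(1+\eta t)$. The right-hand side below is a positive quadratic polynomial, so there are $\psi_0>0$ and $\psi_1\in\C$ with
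\[
|\psi_0+\psi_1t|^2=\tfrac34(1+\eta t)+\tfrac94\eta(t^2-\mu),\qquad t\in\mathbb R.
\]
As $\eta\to0$, we have $\psi_0\to\sqrt3/2$ and $\psi_1\to0$. Over an arbitrary tracial von Neumann algebra, consider unitaries $w$ and $g$ of sizes $3$ and $1$, a column $\xi$ with entries in $L^2$, and the row $\zeta=g\xi^*w$, subject to
\begin{equation}\label{eq:six}
\begin{gathered}
w_{12}=0,\qquad w_{21}=w_{22},\qquad w_{13}=\psi_0w_{32}-\frac{\psi_1}{3\eta}(w_{32}+2w_{31}),\\
\xi_1=w_{32},\qquad\xi_2=0,\qquad\zeta_2=w_{33}.
\end{gathered}
\end{equation}

We determine all solutions. Orthonormality of the first two columns gives $(w_{32}-w_{31})^*w_{32}=1$. So $w_{32}$ is invertible. After multiplying $g$ and all entries of $w,\xi,\zeta$ on the left by one unitary, we may assume that $q=w_{32}$ is positive. Then $w_{31}=q-q^{-1}$, $|w_{22}|^2=1-q^2$ and $|w_{11}|^2=2-q^{-2}$. Define a self-adjoint element $x$ by $q^{-2}=\frac32(1+\eta x)$. Then $w_{32}+2w_{31}=-3\eta qx$. By polar decomposition there are unitaries $v$ and $h$ with
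\begin{equation}\label{eq:form}
w=\begin{pmatrix}
v^*(2-q^{-2})^{1/2}&0&(\psi_0+\psi_1x)q\\
h(1-q^2)^{1/2}&h(1-q^2)^{1/2}&w_{23}\\
q-q^{-1}&q&w_{33}
\end{pmatrix}.
\end{equation}
We have $w_{11}w_{11}^*=\frac12-\frac32\eta\,v^*xv$ and $w_{13}w_{13}^*=\frac12+\frac32\eta F_\eta(x)$. These add up to $1$, which means that
\begin{equation}\label{eq:dyn}
v^*xv=F_\eta(x).
\end{equation}
Since $1\le q^{-2}\le2$, we have $\frac23\le1+\eta x\le\frac43$. Hence \eqref{eq:dyn} gives $\|x\|\ge\frac34(\|x\|^2-2)$, so $\|x\|\le3$. Orthogonality of the first and third rows, and the second line of \eqref{eq:six}, give
\begin{equation}\label{eq:rest}
w_{33}=-w_{31}w_{11}^*(w_{13}^*)^{-1},\qquad \xi_3=q^{-1}w_{33}^*g,\qquad \zeta_1=gqw_{11}+w_{33}q^{-1}w_{31}.
\end{equation}
Write $\approx$ for equality up to a norm error that tends to $0$ with $\eta$, uniformly over all solutions. Then $q\approx2/\sqrt6$, $w_{31}\approx-1/\sqrt6$, $w_{11}\approx v^*/\sqrt2$, $w_{13}\approx1/\sqrt2$ and $w_{33}\approx v/\sqrt6$. Therefore
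\begin{equation}\label{eq:read}
\begin{gathered}
\tfrac{\sqrt6}{2}w_{32}\approx1,\qquad-\tfrac{1}{\sqrt6\,\eta}(w_{32}+2w_{31})\approx x,\qquad\sqrt3\,w_{22}\approx h,\\
2\xi_3\approx v^*g,\qquad\sqrt3\big(\zeta_1+\tfrac12w_{33}\big)\approx gv^*.
\end{gathered}
\end{equation}

Conversely, let $v,h,g$ be unitaries, and let $x=x^*$ satisfy \eqref{eq:dyn} and $\|x\|\le3$. Define $q$ from $x$ as above. The first two columns of \eqref{eq:form} are orthonormal, so by finiteness they can be completed to a unitary $w$. Put $c=(\psi_0+\psi_1x)q$, which is invertible. By \eqref{eq:dyn}, $w_{13}w_{13}^*=cc^*$. After multiplying the last column on the right by a unitary we get $w_{13}=c$. With $\xi_1=q$, $\xi_2=0$ and $\xi_3$ as in \eqref{eq:rest}, all of \eqref{eq:six} holds.

\emph{Step 2: Transfer to an embeddable algebra.} Return to the given $W,v,g$, and put $x=x_\mu(W)$ and $h=1-2e_1$. Since $(f_\mu^k)'(0)=0$, the implicit function theorem gives, for small $\eta$, a periodic orbit $(t_j(\eta))_{j\in\Z/k}$ of $F_\eta$ converging to $(t_j)$ as $\eta\to0$. The element $\sum_jt_j(\eta)e_j$ satisfies \eqref{eq:dyn} and converges to $x$. Together with $v,h,g$ it defines a solution of \eqref{eq:six} over $M$.

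Apply Lemma~\ref{lem:border} to this solution. Linear relations are preserved, so we obtain a solution of \eqref{eq:six} over an embeddable algebra. Step 1 provides elements $\tilde x_\eta,\tilde v_\eta,\tilde h_\eta,\tilde g_\eta$ for it, with $\|\tilde x_\eta\|\le3$. Let $\tilde x,\tilde v,\tilde h,\tilde g$ be their classes in an ultraproduct along $\eta\to0$. Then $\tilde v^*\tilde x\tilde v=f_\mu(\tilde x)$. By the first line of \eqref{eq:read}, the tuples $(1,\tilde x,\tilde h,\tilde g)$ and $(1,x,h,g)$ have the same Gram matrix. The second line and the contractivity in Lemma~\ref{lem:border} give \eqref{eq:comm}.

\emph{Step 3: The spectrum of $\tilde x$.} The distribution $\nu$ of $\tilde x$ is $f_\mu$-invariant. In particular it is supported in $[t_1,\infty)$, because $t_1=-\mu$ is the minimum of $f_\mu$. The critical orbit is attracting, so there is $E>t_1$ such that $f_\mu^{kn}\to t_1$ uniformly on $[t_1,E]$. By invariance, $\nu([t_1,E])\le\nu(U)$ for each neighbourhood $U$ of $t_1$. Hence $\nu((t_1,E])=0$. Since $0\le1-\re\tilde h\le2$, we obtain
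\[
\frac{2(E-t_1)}k=\tau\big((E-x)(1-h)\big)=\re\tau\big((E-\tilde x)(1-\tilde h)\big)\le2\int(E-t)_+\,d\nu=2(E-t_1)\,\nu(\{t_1\}).
\]
So $\nu(\{t_1\})\ge1/k$, and by invariance $\nu(\{t_j\})\ge1/k$ for all $j$. The spectral projections $\tilde e_j$ of $\tilde x$ at the points $t_j$ therefore have sum $1$, and $\tilde v^*\tilde e_{j+1}\tilde v=\tilde e_j$. Put $\tilde W=\sum_j\rho^j\tilde e_j$. Then $\tilde x=x_\mu(\tilde W)$, and $\tau(\tilde x\tilde g)=\tau(xg)$ by Step 2.
\end{proof}

\section{Factorizable maps in dimension four that require non-embeddable ancilla}\label{sec:four}

Proposition~\ref{prop:weyl} transfers one moment and one inequality. We now use the freedom in the choice of $\mu$ to transfer arbitrarily many moments. For unitaries $a$ and $b$, put
\[
m_0(a,b)=\tau(b),\qquad m_d(a,b)=\tau(a^dba^{-d}b),\quad d\ge1.
\]

\begin{proposition}\label{prop:moments}
Suppose that $M$ has property {\rm(E)}. Let $a,b\in M$ be unitaries with $a^r=1$ for some $r\ge1$, and let $K\ge1$. Then some embeddable algebra contains unitaries $\tilde a,\tilde b$ with $m_d(\tilde a,\tilde b)=m_d(a,b)$ for $0\le d\le K$.
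\end{proposition}

\begin{proof}
The vectors $(m_0,\dots,m_K)$ arising from embeddable algebras form a compact convex set. Fix $\gamma_0,\dots,\gamma_K\in\C$, put $\Psi=\re\sum_d\gamma_dm_d$, and let $\Psi_{\max}$ be the maximum of $\Psi$ on this set. By separation, it suffices to prove that $\Psi(a,b)\le\Psi_{\max}$.

\emph{The function to be stored.} Let $0<\ep<1$ and $\ell=K+1$. Put $Y_{-d}=1$ and $Y_d=-\gamma_d$ for $1\le d\le K$, and define a real function on $\T$ by
\[
X(z)=2\re\Big(z^{-\ell}\Big(\frac{\ep\gamma_0}2-i\sum_{0<|d|\le K}dY_dz^d\Big)\Big).
\]
Then
\[
z^\ell X(z)=\frac{\ep\gamma_0}2-i\sum_{d\ne0}dY_dz^d,
\]
where the further coefficients $Y_d$ defined by this identity vanish unless $K+2\le d\le3K+2$. They are bounded independently of $\ep$, and $Y_dY_{-d}=0$ for $d>K$. Put $Y(z)=\sum_{d\ne0}Y_dz^d$ and $\kappa=\frac12\sum_d|Y_d|^2$.

Apply Lemma~\ref{lem:orbit} to a positive multiple of $X$, with the given $r$ and with $\delta\to0$, so that $k\to\infty$. Below, $o(1)$ refers to this limit with $\ep$ fixed, and the constants in $O(\cdot)$ are independent of $\ep$ and $\delta$.

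\emph{A second-order identity.} For a Weyl pair $(W,v)$ of order $k$ in any tracial von Neumann algebra, put $Dy=\frac k{2\pi}(v^*yv-y)$. For a unitary $y$, let
\[
\Lambda(W,v,y)=\frac2\ep\re\tau\big(X(W)W^\ell y\big)-\frac1{\ep^2}\|Dy\|_2^2,\qquad A=\im\big(Y(W)y\big).
\]
We claim that, if $\|Dy\|_2=O(\ep)$, then
\begin{equation}\label{eq:second}
\Lambda(W,v,y)=\kappa+\Psi(W,y)-\big\|\ep^{-1}Dy+iyA\big\|_2^2+O(\ep)+o(1).
\end{equation}
Since $\tau(W^dDy)=\frac k{2\pi}(\rho^{-d}-1)\tau(W^dy)$, we have
\[
\tau\big(X(W)W^\ell y\big)=\frac{\ep\gamma_0}2\tau(y)+\tau\big(Y(W)y\cdot y^*Dy\big)+o(1).
\]
As $y$ is unitary, $\re(y^*Dy)=-\frac\pi k(Dy)^*Dy$, which is $o(1)$ in the $1$-norm. So the real part of the last trace is $\re\tau(iAy^*Dy)+o(1)$. Completing the square gives
\[
\Lambda(W,v,y)=\re\big(\gamma_0\tau(y)\big)+\|A\|_2^2-\big\|\ep^{-1}Dy+iyA\big\|_2^2+o(1).
\]
For large $k$,
\[
\|A\|_2^2=\kappa-\frac12\re\sum_{d,d'}Y_dY_{d'}\,\tau(W^dyW^{d'}y).
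\]
Conjugation by $v$ shows that $|1-\rho^{d+d'}|\,|\tau(W^dyW^{d'}y)|\le2\|v^*yv-y\|_2$. So the terms with $d+d'\ne0$ are $O(\ep)$. The terms with $d+d'=0$ contribute $\re\sum_{d=1}^K\gamma_dm_d(W,y)$. This proves \eqref{eq:second}.

\emph{Making the square small.} Let $(W_0,v_0)$ be a Weyl pair of order $k$ in $M_k(\C)$. Since $r$ divides $k$, the unitaries $W=W_0\otimes a$ and $v=v_0\otimes1$ form a Weyl pair of order $k$ in $M_k(M)$. Identify $b$ with $1\otimes b$, which commutes with $v$. Then $\Psi(W,b)=\Psi(a,b)$. Put
\[
B=\im\Big(\sum_{d\ne0}\frac{Y_d}{id}W^db\Big),\qquad y=b\exp(-i\ep B).
\]
In norm, $B$ and $DB$ are $O(1)$, and $DB=\im(Y(W)b)+o(1)$. The power series of the exponential gives $y=b+O(\ep)$ and $Dy=-i\ep\,b\,DB+O(\ep^2)$. Hence $\|Dy\|_2=O(\ep)$ and $\ep^{-1}Dy+iyA=O(\ep)+o(1)$. By \eqref{eq:second},
\begin{equation}\label{eq:model}
\Lambda(W,v,y)=\kappa+\Psi(a,b)+O(\ep)+o(1).
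\end{equation}

\emph{Comparison.} Apply Proposition~\ref{prop:weyl} in $M_k(M)$ with $g=W^\ell y$, and put $\tilde y=\tilde W^{-\ell}\tilde g$. Inequality \eqref{eq:comm} with $\lambda=\rho^\ell$ says that $\|D\tilde y\|_2\le\|Dy\|_2$. With $\lambda=1$ it gives $k\|\tilde v^*\tilde g\tilde v-\tilde g\|_2\le k\|v^*gv-g\|_2=O(1)$. Using \eqref{eq:weak} in both algebras, we get $\tau(X(\tilde W)\tilde g)=\tau(X(W)g)+o(1)$. Hence, by \eqref{eq:second},
\[
\Lambda(W,v,y)\le\Lambda(\tilde W,\tilde v,\tilde y)+o(1)\le\kappa+\Psi_{\max}+O(\ep)+o(1).
\]
Compare with \eqref{eq:model}, let $\delta\to0$, and then let $\ep\to0$.
\end{proof}

\begin{proposition}\label{prop:proj}
Suppose that $M$ has property {\rm(E)}, and let $P_1,\dots,P_m\in M$ be projections. Then some embeddable algebra contains projections $Q_1,\dots,Q_m$ with $\tau(Q_\alpha Q_\beta)=\tau(P_\alpha P_\beta)$ for all $\alpha,\beta$.
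\end{proposition}

\begin{proof}
Let $G\cong\Z/r$, $\pi$ and $\Phi$ be as in \eqref{eq:Phi}. In $M_r(M)$, let $a$ be the cyclic shift, $p=\mathrm{diag}(\pi_i)_{i\in G}$ and $b=1-2p$. Then $\tau(a^dpa^{-d}p)=\Phi(d)/r$ for all $d$. Apply Proposition~\ref{prop:moments} with $K=2r$, and put $b_j=\tilde a^j\tilde b\tilde a^{-j}$. We have $\tau(b_rb_0)=\tau(b_{2r}b_0)=1$, so $b_r=b_{2r}=b_0^*$. Conjugating $b_r=b_0^*$ by $\tilde a^r$ gives $b_{2r}=b_0$. Thus $(b_j)$ is an $r$-periodic sequence of symmetries. The projections $p_j=(1-b_j)/2$ satisfy $\tau(p_jp_{j+d})=\Phi(d)/r$, and Proposition~\ref{prop:circ} applies.
\end{proof}

We can now prove the main result. We use Kirchberg's criterion, \cite[Proposition 4.6]{Kir}, see also \cite[Section 2]{Mus}: a separable II$_1$ factor embeds into $\cR^\omega$ if the Gram matrix of each finite family of its unitaries is a limit of Gram matrices of unitaries in matrix algebras.

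\begin{theorem}\label{thm:four}
\mbox{}
\begin{enumerate}
\item[\rm(i)] A II$_1$ factor $M$ with separable predual embeds into $\cR^\omega$ if and only if, for all $k\ge1$, every channel on $M_4(\C)$ with ancilla $M_k(M)$ belongs to the closure of $\FM_\fin(4)$.
\item[\rm(ii)] For every $n\ge4$, the set $\FM_\fin(n)$ is not dense in $\FM(n)$. Equivalently, some factorizable channel on $M_n(\C)$ has no ancilla that embeds into $\cR^\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i). By \cite[Theorem 3.6]{HM15}, the stated condition is property (E), which every embeddable $M$ has. Conversely, assume (E), and take finitely many unitaries in $M$ with finite spectra. Apply Proposition~\ref{prop:proj} to the family consisting of $1$ and all their spectral projections. Traces and linear relations are preserved, so partitions of unity go to partitions of unity. We thus obtain unitaries with the same Gram matrix in an embeddable algebra, and this matrix is a limit of Gram matrices of unitaries in matrix algebras. Unitaries with finite spectrum are norm dense in the unitary group of $M$, so Kirchberg's criterion applies.

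(ii). By \cite{MIP}, some separable II$_1$ factor does not embed into $\cR^\omega$. So (i) gives a channel $T_u$ on $M_4(\C)$ with no embeddable ancilla. For $n>4$ take $T_{u\oplus1_{n-4}}$. Any unitary defining this channel is block diagonal, and its first block defines $T_u$.
\end{proof}

In the next statement, distance is measured by the Euclidean norm on the coefficients of a linear map.

\begin{corollary}\label{cor:comp}
No algorithm, given a linear map $T$ on $M_4(\C)$ with coefficients in $\mathbb Q(i)$ and a rational $\ep>0$, computes the distance from $T$ to $\FM_\fin(4)$ within $\ep$.
\end{corollary}

\begin{proof}
We use the main theorem of \cite{MIP} in its tracial form, cf.\ \cite{KPS}. From a Turing machine one can compute a finite list of sizes of partitions of unity, and a self-adjoint rational quadratic polynomial $\Gamma$ in the projections generating the corresponding universal $C^*$-algebra $\mathcal A$, with the following property. If the machine halts, then $\sigma(\Gamma)=1$ for some finite dimensional tracial state $\sigma$ on $\mathcal A$. Otherwise $\sigma(\Gamma)\le1/2$ for every tracial state $\sigma$ whose von Neumann algebra $M_\sigma$ is embeddable.

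Consider all self-adjoint matrices $B$ of sizes $4k$, $k\ge1$, whose entries are polynomials over $\mathbb Q(i)$ in the generators. Let $T_{B,\sigma}$ be the channel on $M_4(\C)$ defined by $\exp(iB)$, with ancilla $M_k(M_\sigma)$. Let $\Sigma$ be the set of tracial states $\sigma$ such that $\sigma(\Gamma)\ge3/4$ and all $T_{B,\sigma}$ have distance zero from $\FM_\fin(4)$. If the machine halts, $\Sigma$ is non-empty. Conversely, let $\sigma\in\Sigma$. The unitaries $\exp(iB)$ are $\|\cdot\|_2$-dense in the unitary group of $M_{4k}(M_\sigma)$, so $M_\sigma$ has property (E). By Proposition~\ref{prop:proj}, the value $\sigma(\Gamma)$ is attained in an embeddable algebra, so the machine halts.

Identify a trace with its values on words in the generators, a point in a countable product of closed unit discs. The power series for $T_{B,\sigma}$ converges on this product, uniformly and at a computable rate. If the algorithm existed, $\Sigma$ would therefore be defined by a computably enumerable list of inequalities $F_j\le0$, with $F_j$ computable continuous functions on the product. By compactness, $\Sigma$ is empty exactly when $\min\max_{j\le l}F_j>0$ for some $l$, and this can be verified in finite time. The non-halting machines would then be computably enumerable, which is false.
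\end{proof}

\section{Factorizable maps with prescribed ancilla}\label{sec:universal}

The preceding argument involves several limits, so it only controls ancillas up to ultraproducts. We now give an exact construction in a larger, but still fixed, dimension. We first note that a channel can impose any finite system of polynomial relations. This is a standard linearization; a related statement for synchronous correlations is proved in \cite{CZ}.

\begin{lemma}\label{lem:linear}
For each finite set $\mathcal W$ of $*$-monomials in $r$ variables there is an integer $n_0$ with the following property. Given $n\ge n_0$ and contractions $b_1,\dots,b_r$ in a tracial von Neumann algebra $M$, there is a channel on $M_n(\C)$ with ancilla $M$, each of whose ancillas contains contractions satisfying all linear relations among the monomials in $\mathcal W$ that hold for $b_1,\dots,b_r$.
\end{lemma}

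\begin{proof}
Each contraction in $M$ is the mean of two unitaries. So it suffices to treat unitaries $b_j$, and to find unitaries in the ancilla. Enlarge $\mathcal W$ so that it contains $1$, the letters $b_j,b_j^*$, the words $b_jb_j^*$, and all initial segments of its words. Let $u$ be the direct sum of one or more $1\times1$ blocks equal to $1$ and of the unitaries
\[
\frac1{\sqrt2}\begin{pmatrix}1&c\\ w&-wc\end{pmatrix},
\]
one for each word $wc\in\mathcal W$ with last letter $c$. Suppose that $T_{\tilde u}=T_u$. Then there is a linear map $\Theta$ on the span of the words with $\Theta(u_{ij})=\tilde u_{ij}$. In particular $\tilde u$ is block diagonal and $\Theta(1)$ is unitary, so we may assume that $\Theta(1)=1$. Unitarity of the blocks of $\tilde u$ now shows that $\Theta(w)$ and $\Theta(c)$ are unitaries with $\Theta(wc)=\Theta(w)\Theta(c)$. Hence $\Theta(b_j^*)=\Theta(b_j)^*$, and $\Theta$ sends each word to the same word in the $\Theta(b_j)$.
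\end{proof}

We next describe all moments of two unitaries $a_1,a_2$ by one sequence of digits. A \emph{state} is a pair $(s,z)$ of contractions. There are nine \emph{instructions}:
\[
\begin{array}{ll}
1,\dots,5\colon&(s,z)\mapsto(cs,z),\quad\text{with } c=a_1,\ a_2,\ a_1^*,\ a_2^*,\ i/2,\text{ respectively},\\[2pt]
6\colon&(s,z)\mapsto(1,z+s),\\[2pt]
7\colon&(s,z)\mapsto\big(s,\tfrac12(z+yzy^*)\big),\quad\text{with $y$ a unitary},\\[2pt]
8\colon&(s,z)\mapsto(s,2z),\\[2pt]
9\colon&(s,z)\mapsto(1,0).
\end{array}
\]
A \emph{run} of a sequence $(\sigma_j)_{j\ge1}$ of instructions is a sequence of states $(s_j,z_j)$ and unitaries $y_j$ such that instruction $\sigma_j$, with $y=y_j$, takes $(s_j,z_j)$ to $(s_{j+1},z_{j+1})$. The only obstruction to a run is that every $z_j$ must be a contraction.

\begin{lemma}\label{lem:program}
Let $a_1,a_2$ be unitaries in a II$_1$ factor $M$. There is a sequence $(\sigma_j)$, not eventually periodic, which has a run for $a_1,a_2$ in $M$, and such that any two unitaries for which it has a run in a tracial von Neumann algebra have the same $*$-moments as $a_1,a_2$.
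\end{lemma}

\begin{proof}
Recall Dixmier's averaging argument. If $z\in M$ is self-adjoint, choose a projection $e$ of trace $1/2$ commuting with $z$, and a real number $t$, with $ze\ge te$ and $z(1-e)\le t(1-e)$. If the unitary $y$ exchanges $e$ and $1-e$, then instruction 7 at least halves the diameter of the spectrum of $z$. Treating first the real part and then the imaginary part, we see that finitely many uses of instruction 7 bring any $z\in M$ arbitrarily close to $\tau(z)1$ in norm.

Given a word $w$ in $a_1,a_2,a_1^*,a_2^*$ and an integer $k\ge1$, choose $\lambda\in\Z[i,\frac12]$ with $|\tau(w)-\lambda|<2^{-k}$. Write $-\lambda$ as a finite sum of powers of $i/2$, with repetitions, and choose $r$ such that $16^r$ exceeds the number of terms. Form a finite list of instructions as follows. Start with instruction 9. Use instructions 1--6 to reach $z=16^{-r}(w-\lambda)$, adding one term of norm at most $16^{-r}$ at a time. Use instruction 7 often enough to achieve $\|z\|\le16^{-r}2^{-k}$ in $M$. Finally, use instruction 8 exactly $4r+k$ times.

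This list can be run in $M$. In a run for any other pair of unitaries, the last $z$ is a contraction of trace $2^k(\tau(\tilde w)-\lambda)$, where $\tilde w$ is the corresponding word. Hence $|\tau(\tilde w)-\tau(w)|<2^{1-k}$. Concatenate the lists for all $w$ and $k$. The result contains arbitrarily long strings of 8's and infinitely many 9's, so it is not eventually periodic.
\end{proof}

\begin{theorem}\label{thm:universal}
There is an integer $n_0$ with the following property. For every $n\ge n_0$ and every II$_1$ factor $M$ with separable predual, there is $T\in\FM(n)$ such that a tracial von Neumann algebra $N$ is an ancilla of $T$ if and only if $M\vt\cR$ embeds unitally into $N$.
\end{theorem}

\begin{proof}
We may replace $M$ by $M\vt\cR$. Separable II$_1$ factors with property $\Gamma$ are singly generated, \cite{GP}, so $M$ is then generated by two unitaries $a_1,a_2$. Let $(\sigma_j)$ be given by Lemma~\ref{lem:program}, and let $\theta_j$ be the number with decimal expansion $0.\sigma_j\sigma_{j+1}\dots$. The $\theta_j$ are distinct points of $(0,1)$, and $\theta_{j+1}=10\theta_j-\sigma_j$.

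Consider the following conditions on contractions $V_1,V_2,e,x,d_1,\dots,d_9,a_1,a_2,y,s,z$. We write $\phi(b)=V_1bV_1^*+V_2bV_2^*$, and $(S_k,Z_k)$ for the result of applying instruction $k$ to $(s,z)$.
\begin{enumerate}
\item[(a)] $e$ is a projection, $V_i^*V_j=\delta_{ij}(1-e)$, and $\phi(1)=1$.
\item[(b)] $d_1,\dots,d_9$ are projections with sum $1$, the elements $a_1,a_2,y$ are unitaries, and $x\ge0$.
\item[(c)] $x$ commutes with $d_1,\dots,d_9,a_1,a_2,y,s,z$, and $a_1,a_2$ commute with $V_1,V_2$.
\item[(d)] $xe=\theta_1e$, \ $\phi(x)=10x-\sum_kkd_k$, \ $\phi(s)=\sum_kd_kS_k$, \ and \ $\phi(z)=\sum_kd_kZ_k$.
\end{enumerate}
Expressing $x\ge0$ as $x=c^*c$ for one more contraction $c$, we have finitely many polynomial relations. Only the coefficient $\theta_1$ depends on $M$. Let $n_0$ be given by Lemma~\ref{lem:linear} for the monomials that occur.

The relations have a solution in $\cR\vt M$. Choose orthogonal projections $e_j\in\cR$ of trace $2^{-j}$, for $j\ge1$. Let $V_1$ and $V_2$ be partial isometries in $\cR$ that vanish on $e=e_1$ and carry $e_{j+1}$ onto two complementary halves of $e_j$, for each $j$. Take a run $(s_j,z_j,y_j)$ in $M$, and put
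\[
x=\sum_j\theta_je_j,\quad d_k=\sum_{\sigma_j=k}e_j,\quad s=\sum_je_j\otimes s_j,\quad z=\sum_je_j\otimes z_j,\quad y=\sum_je_j\otimes y_j.
\]
Since $\phi(e_1\otimes b)=0$ and $\phi(e_{j+1}\otimes b)=e_j\otimes b$, conditions (a)--(d) hold. Let $T$ be the channel that Lemma~\ref{lem:linear} assigns to this solution. Every tracial von Neumann algebra containing $M\vt\cR$ unitally is an ancilla of $T$.

Conversely, let $N$ be an ancilla of $T$, and take a solution of (a)--(d) in $N$. By (a), $\phi$ is a unital normal $*$-homomorphism on the commutant of $e$, and $\tau(\phi(b))=2\tau((1-e)b)$. In particular $\tau(e)=1/2$. Let $e_j$ be the spectral projection of $x$ at $\theta_j$. By (d), $x$ commutes with $e$, and $e\le e_1$. On $e_jd_k$ the operator $\phi(x)$ equals the scalar $\theta_{j+1}+\sigma_j-k$. As $0\le\phi(x)\le1$, we get $e_j\le d_{\sigma_j}$ and $\phi(x)e_j=\theta_{j+1}e_j$. Therefore $e_j\le\phi(e_{j+1})$, and $\tau(e_j)\ge2^{-j}$ by induction. The $e_j$ are orthogonal, so equality holds throughout:
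\[
\sum_je_j=1,\qquad e_1=e,\qquad\phi(e_{j+1})=e_j.
\]

Thus $\phi^{j-1}$ is a unital $*$-homomorphism from $e_jNe_j$ to $eNe$, and it sends $e_ja_i$ to $ea_i$. By (c) and (d), the elements $\phi^{j-1}(e_js)$, $\phi^{j-1}(e_jz)$ and $\phi^{j-1}(e_jy)$ form a run of $(\sigma_j)$ for the unitaries $ea_1,ea_2$ in $(eNe,2\tau)$. For a word $w$ in $a_1,a_2$ and their adjoints we have $\tau(e_jw)=2\tau(e_{j+1}w)$, and hence $\tau(w)=2\tau(ew)$. By Lemma~\ref{lem:program}, the unitaries $a_1,a_2\in N$ generate a unital copy of $M$.

Its relative commutant contains $V_1$, $V_2$ and all $e_j$. For each $j$ and $r$, the $2^r$ partial isometries $V_{i_1}\cdots V_{i_r}e_{j+r}$ have the same source, and their ranges add up to $e_j$. So, in the relative commutant, $1$ is a sum of $2^r$ equivalent projections for every $r$. That algebra is therefore of type II$_1$, and contains a unital copy of $\cR$. Two commuting subfactors of a tracial von Neumann algebra generate their tensor product, so $M\vt\cR$ embeds into $N$.
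\end{proof}

Every separable tracial von Neumann algebra embeds into a separable II$_1$ factor, and Ozawa, \cite{Oz}, proved that no separable II$_1$ factor contains all the others. We conclude:

\begin{corollary}
Let $n\ge n_0$. Each separable tracial von Neumann algebra is contained in every ancilla of some channel in $\FM(n)$. No separable tracial von Neumann algebra is an ancilla of all channels in $\FM(n)$.
\end{corollary}

\end{document}
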